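# Tropical cluster varieties, screw trees, and roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the tropicalizations of cluster varieties of types B and D by phylogenetic trees that are invariant under a screw motion. This completes the description for all infinite families of finite type. We also compute the multiplicities in type D, treat type $\mathrm G_2$, and determine the finite types in which the signed tropicalizations cover the tropical cluster configuration space.

## Introduction

The positive part of a tropical cluster variety of finite type is governed by the cluster complex. This was conjectured by Speyer and Williams [SW] and proved in [AHL, JLS]. The whole tropicalization has been described in two infinite families. In type A it is the space of phylogenetic trees, by Speyer and Sturmfels [SS]. In type C, Makhlin [Mak1, Mak2] identified it with the space of axially symmetric phylogenetic trees (ASPTs) of Cox and Makhlin [CM].

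We settle the two remaining families. The answer is given by *screw trees*: trees with leaf set $\mathbb Z$ and a distinguished axis, on which the shift $i\mapsto i+n$ acts by translating the axis and permuting the branches. They form a finite polyhedral fan $\Sigma$, invariant under translation by a line $L$, with subfans $\Sigma_{\mathrm B}$ and $\Sigma_{\mathrm C}$.

**Theorem A** (Thm. 2.2, Cor. 2.3). *Let $X(\tilde B)$ be a full rank cluster variety with $m$ frozen variables. Then $\operatorname{Trop}X(\tilde B)$ is linearly isomorphic to $\mathbb R^m\times|\Sigma|/L$ in type $\mathrm D_n$, and to $\mathbb R^m\times|\Sigma_{\mathrm B}|/L$ in type $\mathrm B_{n-1}$.*

The ASPTs arise from $\Sigma_{\mathrm C}$ by reducing labels modulo $2n$ (Remark 2.4). Thus one fan accounts for types B, C and D.

Every screw tree has an *order* $d\in\{0,\dots,n-1\}$, which records a $d$-fold rotation about the axis. Orders $d\ge3$ occur only in type D. They are visible in the degenerations of the cluster configuration space $\mathcal M$.

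**Theorem B** (Thm. 4.1, Cor. 4.2). *All initial degenerations of $\mathcal M_{\mathrm D_n}$ are smooth, so this variety is schön. They are constant along the cones of $\Sigma/L$. A maximal cone of order $d\ge1$ has multiplicity $\varphi(d)$, where $\varphi$ is Euler's function. A maximal cone of order $0$ has multiplicity $1$.*

**Theorem C** (Thm. 5.2). *In irreducible finite type, the signed tropicalizations of $\mathcal M$ cover $\operatorname{Trop}\mathcal M$ if and only if the type is A, B or C. In type D their union consists of the screw trees of order at most $2$.*

Proposition 5.1 gives the tropicalization in type $\mathrm G_2$. We do not obtain a full description in types $\mathrm F_4,\mathrm E_6,\mathrm E_7,\mathrm E_8$. By [Sco], the last of these would include a description of $\operatorname{Trop}\operatorname{Gr}(3,8)$.

Several ingredients come from earlier work. Our model of $\mathcal M_{\mathrm D_n}$ is a form of the standard model by points and a monodromy [FWZ, HWZZ]. Arkani-Hamed, He and Lam [AHL] identified $\mathcal M_{\mathrm B}$ with the complement of the Shi arrangement. Our type B statement therefore makes a Bergman fan explicit, in the manner of Ardila and Klivans [AK]. Roots of unity are suggested by the quasi-polynomial point counts observed in [AHL, HWZZ]. Periodic nested families appear in Galashin's affine poset cyclohedra [Gal], and equal-depth conditions on trees appear in [MW].

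## 1. Screw trees and the space of screw trees

Fix $n\ge3$ and let $\sigma(i)=i+n$ for $i\in\mathbb Z$. Two integers are *neighbors* if $0<|i-j|\le n$. Let $E$ be the set of pairs of neighbors $(i,j)$ with $i<j$.

A subset of $\mathbb Z$ is *linked* if it is connected in the neighbor graph, that is, if its consecutive elements differ by at most $n$. The *span* of a finite set $C$ is $\max C-\min C$. For $C$ finite and linked, and $k\ne0$,
$$C\cup\sigma^kC\text{ is linked}\iff \operatorname{span}C\ge(|k|-1)n.\tag{1}$$

**Definition 1.1.** A *periodic tree* is a triple $T=(a,\mathcal F,\ell)$ of the following kind.

- $\mathcal F$ is a finite union of $\sigma$-orbits of linked sets with at least two elements, called *clades*. Any two clades are nested or disjoint. Two translates of one clade are equal or disjoint.
- $\ell\colon\mathcal F\to\mathbb R_{>0}$ is $\sigma$-invariant.
- $a\colon\mathbb Z\to\mathbb R$ is constant on every clade, and $\tau=a_{i+n}-a_i$ does not depend on $i$.

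Clades and singletons are called *nodes*. Each integer lies in finitely many nodes, so we may speak of parents and children under inclusion. The *depth* of a clade $C$ is the sum of $\ell(P)$ over all clades $P\supseteq C$.

An infinite clade contains two integers congruent modulo $n$. It therefore has a *period*: the least $d\ge1$ with $\sigma^dC=C$. A finite clade has at most $n$ elements.

To draw $T$, take a copy of $\mathbb R$ as the axis and attach each maximal node to it at the point given by $a$. Join every other node to its parent. The edge above a clade $C$ has length $\ell(C)$. The paths from leaves $i\ne j$ to the end $+\infty$ of the axis merge at height
$$h(i,j)=\max(a_i,a_j)-\delta(i,j),\qquad \delta(i,j)=\sum_{C\ni i,j}\ell(C).$$
We put $h(i,i)=-\infty$. As for any rooted tree,
$$h(i,k)\le\max\bigl(h(i,j),h(j,k)\bigr).\tag{2}$$

Let $\rho$ be the largest depth of an infinite clade, with $\rho=0$ if there is none. Infinite clades of depth $\rho$ are called *deep*.

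**Definition 1.2.** Let $T$ be a periodic tree with $\mathbb Z\notin\mathcal F$. It is a *screw tree of order $0$* if it has no infinite clades. It is a *screw tree of order $d\ge1$* if it has infinite clades and satisfies:

- **(S1)** every infinite clade has period $d$;
- **(S2)** every finite node of span at least $(d-1)n$ lies in a deep clade.

If $d\ge1$, then $\tau=0$. For $d=1$, condition (S2) says that the deep clades cover $\mathbb Z$.

**Example 1.3.** The possible orders are $0,1,\dots,n-1$. Indeed, a clade of period $d\ge2$ has gaps of length at most $n-1$, and has at most $n$ elements among any $dn$ consecutive integers. Hence $d\le n-1$.

Conversely, take $a=0$ and $\ell=1$. The clades $n\mathbb Z$ and $\mathbb Z\setminus n\mathbb Z$ give order $1$. For $2\le d\le n-1$, the translates of $\{0,n-1,2(n-1),\dots,d(n-1)\}+dn\mathbb Z$ give order $d$.

Let $W\cong\mathbb R^{n^2+1}$ be the space of tuples $(\tau,(w_{ij})_{(i,j)\in E})$ with $w_{i+n,j+n}=w_{ij}+\tau$. A periodic tree defines a point $w(T)\in W$ by $w_{ij}=h(i,j)$. Adding a constant to $a$ moves $w(T)$ parallel to a line $L\subset W$.

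The sequences $a$ form a vector space with coordinates $a_1,\dots,a_n,\tau$. The equations $a_i=a_j$ for $(i,j)\in E$ define the hyperplanes
$$\tau=0,\qquad a_j=a_i,\qquad a_j=a_i+\tau\qquad(1\le i<j\le n).$$
This is the cone over the Shi arrangement. The *shape* of a screw tree is the triple $(\Phi,\mathcal F,\mathcal D)$, where $\Phi$ is the relatively open face of this arrangement containing $a$, and $\mathcal D$ is the set of deep clades.

**Proposition 1.4.**

*(a) A screw tree $T$ is determined by $w(T)$.*

*(b) The points $w(T)$ with $T$ of shape $(\Phi,\mathcal F,\mathcal D)$ form a relatively open rational polyhedral cone of dimension*
$$\dim\Phi+|\mathcal F/\sigma|-\max(|\mathcal D/\sigma|-1,\,0).$$

*(c) These cones form a finite polyhedral fan.*

*Proof.* (a) A clade contains both $i$ and $i+n$ exactly when it contains $i$ and has period $1$. Hence
$$w_{i,i+n}=a_i+\kappa,\qquad\text{where }\kappa=\begin{cases}-\rho&\text{if }d=1,\\ \max(\tau,0)&\text{otherwise.}\end{cases}\tag{3}$$
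For $(i,j)\in E$ this gives
$$\max(w_{i,i+n},w_{j,j+n})-w_{ij}=\kappa+\delta(i,j).$$
Since $\mathbb Z\notin\mathcal F$, some $\delta(i,i+1)$ vanishes. So $\kappa$ is the minimum of the left-hand side, and $w$ determines $a$ and $\delta|_E$.

For $r\ge0$, consider the graph with edges $\{e\in E:\delta(e)>r\}$. Its components with at least two vertices are the maximal clades of depth greater than $r$. Varying $r$ recovers $\mathcal F$ and $\ell$.

(b) Let $Q$ be the closed cone of pairs $(a,\ell)$ such that $a\in\overline\Phi$, $\ell\ge0$, and every member of $\mathcal D$ has the largest depth among the infinite members of $\mathcal F$. Clades are linked, so every $a\in\overline\Phi$ is constant on them. The trees of the given shape thus form the relative interior of $Q$.

Deep clades are minimal among infinite clades. Equating their depths therefore imposes $\max(|\mathcal D/\sigma|-1,0)$ independent conditions. The map $w$ is linear on $Q$, and it is injective by (a).

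(c) There are finitely many shapes, because finite clades have at most $n$ elements and infinite clades have period less than $n$.

Take a point of $Q$ and delete the clades with $\ell=0$. This does not change $w$. The depth of a deleted clade equals that of the smallest surviving clade containing it, or $0$ if there is none. Hence (S2) persists if any infinite clade survives, and we obtain a screw tree.

The face of $Q$ containing our point is specified by the face containing $a$, the vanishing weights, and the infinite members of $\mathcal F$ of largest depth. By the same observation about depths, these data are equivalent to the shape of the new tree. Also, every tree of that shape gives a point of $Q$ when $\ell$ is extended by zero. So each relatively open face of $w(Q)$ is the cone of a shape. Distinct cones are disjoint by (a). ∎

We call this fan the *space of screw trees* and denote it by $\Sigma$. The proof shows that the faces of a cone of order $d$ have order $d$ or $0$. We single out two subfans:

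- $\Sigma_{\mathrm B}$ consists of the trees of order $0$ or $1$ with $a$ constant.
- $\Sigma_{\mathrm C}$ consists of the trees of order $0$ or $2$ with $\tau=0$ whose finite clades all have span less than $n$.

**Example 1.5.** Let $n=4$ and $a=0$. The three residue classes modulo $3$ form one orbit of linked sets of period $3$. Adding finite clades inside them, we obtain screw trees of order $3$. They fill the orthant in which the four coordinates $w_{i,i+3}$ are negative and all other coordinates vanish. By Theorem B, this orthant has multiplicity $2$.

## 2. Cluster algebras of types B and D and the main theorem

Let $K=\mathbb C((\varepsilon^{\mathbb R}))$ be the field of Hahn series, and put $\deg=-\operatorname{val}$. Initial forms are taken with respect to the highest weight. For a subvariety $V$ of a complex torus with ideal $I$, we write $\operatorname{Trop}V$ for the set of $w$ with $\operatorname{in}_wI\ne(1)$. By the fundamental theorem of tropical geometry [MS, §3.2], it is the set of degree vectors of points of $V(K)$.

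Let $\tilde B=(b_{ij})$ be an $(r+m)\times r$ extended exchange matrix of full rank and finite type. The cluster variety $X(\tilde B)$ is the spectrum of its cluster algebra, with frozen variables inverted. Its coordinates are all the cluster and frozen variables. Its tropicalization is that of the open subset $X^\circ$ where no coordinate vanishes.

Fix a seed with extended cluster $x_1,\dots,x_{r+m}$, and put $y_j=\prod_i x_i^{b_{ij}}$. By [FZ, Cor. 6.3], each non-initial cluster variable is a Laurent monomial in the $x_i$ times its $F$-polynomial $F_\gamma(y)$. Set
$$\mathcal M=\{y\in(\mathbb C^*)^r: F_\gamma(y)\ne0\text{ for all }\gamma\},$$
with the $y_j$ and the $F_\gamma$ as coordinates. By full rank, $x\mapsto y$ is a surjection of tori, and $X^\circ$ is the preimage of $\mathcal M$. Taking degrees of $K$-points gives a linear isomorphism
$$\operatorname{Trop}X(\tilde B)\cong\mathbb R^m\times\operatorname{Trop}\mathcal M.\tag{4}$$

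The kernel $H$ of $x\mapsto y$ is the group of automorphisms that rescale the cluster and frozen variables. So $\mathcal M=X^\circ/H$ is the cluster configuration space [AHL, Thm. 4.2].

The Laurent monomials in the $y_j$ and $F_\gamma$ are exactly the $H$-invariant Laurent monomials in the cluster and frozen variables. A change of seed is therefore an invertible monomial change of coordinates on $\mathcal M$. So is the passage to the $u$-coordinates used in [Mak2]; see [AHL, §5].

Let $Y$ be the variety of pairs $(t,(z_i)_{i\in\mathbb Z})$ with $t\neq0$, taken modulo a common translation of the $z_i$, such that the differences $p_{ij}=z_j-z_i$ satisfy
$$p_{i+n,j+n}=t\,p_{ij}\ \text{ for all }i,j,\qquad p_{ij}\ne0\ \text{ for }(i,j)\in E.$$
The functions $t,p_{12},\dots,p_{n,n+1}$ identify $Y$ with an open subset of $\mathbb C^*\times\mathbb C^n$. We embed $Y$ in a torus by $t$ and the $p_{ij}$ with $(i,j)\in E$ and $1\le i\le n$. Then $\operatorname{Trop}Y\subset W$. Let $Y_c$ be the fibre $t=c$.

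**Proposition 2.1.** *There are isomorphisms $Y\cong\mathcal M_{\mathrm D_n}\times\mathbb C^*$ and $Y_1\cong\mathcal M_{\mathrm B_{n-1}}\times\mathbb C^*$, given by Laurent monomials in both directions.*

*Proof.* Start with the oriented cycle $1\to2\to\dots\to n\to1$. Mutating at $n,n-1,\dots,3$ and then at $1$ gives the quiver with arrows $3\to1$, $3\to2$ and $3\to4\to\dots\to n$. So the cycle has type $\mathrm D_n$.

Deleting a vertex of the cycle leaves a linearly oriented quiver of type $\mathrm A_{n-1}$. Its $F$-polynomials are also $F$-polynomials of the cycle. Up to reversing the numbering, we obtain
$$1+y_i+y_iy_{i+1}+\dots+y_i\cdots y_{i+k-1},\qquad i\in\mathbb Z/n,\quad 1\le k\le n-1.\tag{5}$$
Type $\mathrm D_n$ has $n(n-1)$ non-initial cluster variables, so the list is complete.

Put $y_i=p_{i+1,i+2}/p_{i,i+1}$. Then $t=y_1\cdots y_n$, and (5) equals $p_{i,i+k+1}/p_{i,i+1}$. The map $(y,p_{12})$ is the first isomorphism.

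Mutation at a vertex $k$ of the cycle removes $k$ from the cycle. It multiplies the $y$-variables of the two adjacent cycle vertices by $1+y_k$ and $y_k/(1+y_k)$. The product of the $y$-variables over the remaining cycle vertices is therefore still $t$. After mutating at $n,\dots,3$ we have $y_1y_2=t$, and after mutating at $1$ we have $y_2/y_1=t$.

Folding this last quiver gives type $\mathrm B_{n-1}$. The folded $F$-polynomials are obtained by setting $y_1=y_2$ [AHL, Prop. 2.6(3)]. Thus $\mathcal M_{\mathrm B_{n-1}}$ is the fibre $t=1$ of $\mathcal M_{\mathrm D_n}$. ∎

**Theorem 2.2.** *We have*
$$\operatorname{Trop}Y=|\Sigma|,\qquad\operatorname{Trop}Y_1=|\Sigma_{\mathrm B}|,\qquad\operatorname{Trop}Y_{-1}=|\Sigma_{\mathrm C}|.$$

The proof is in Section 3. Together with (4) and Proposition 2.1, the theorem gives the following.

**Corollary 2.3.** *Let $\tilde B$ have full rank and $m$ frozen variables. Then $\operatorname{Trop}X(\tilde B)\cong\mathbb R^m\times|\Sigma|/L$ in type $\mathrm D_n$, and $\operatorname{Trop}X(\tilde B)\cong\mathbb R^m\times|\Sigma_{\mathrm B}|/L$ in type $\mathrm B_{n-1}$.*

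**Remark 2.4.** In the type C algebra of [Mak2], put $c_i=z_{1,i}-\sqrt{-1}\,z_{2,i}$ and $z_i=(z_{1,i}+\sqrt{-1}\,z_{2,i})/c_i$. The generators $\Delta_{i,j}$ and $\Delta_{i,\bar j}$ become constant multiples of $c_ic_j(z_i-z_j)$ and $c_ic_j(z_i+z_j)$. Up to the factors $c_ic_j$, these are the coordinates of $Y_{-1}$.

Now reduce the labels of a tree in $\Sigma_{\mathrm C}$ modulo $2n$ and write $\bar i=i+n$. The branches are then attached to the axis in mirror pairs. Forgetting the two ends of the axis leaves an ASPT. Its distances are $2h(i,j)$, up to the weights of the leaf edges. This is how the type C description sits inside Theorem 2.2.

## 3. Proof of the main theorem

We first pass from points to trees.

**Proposition 3.1.** *The degree vector of a point of $Y(K)$ lies in $|\Sigma|$. It lies in $|\Sigma_{\mathrm B}|$ if $t=1$, and in $|\Sigma_{\mathrm C}|$ if $t=-1$.*

*Proof.* Suppose first that $t\ne1$. After a translation, $z_{i+n}=tz_i$. Then $z_i\ne0$, because $p_{i,i+n}=(t-1)z_i$. Put
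$$a_i=\deg z_i,\qquad v(i,j)=\max(a_i,a_j)-\deg p_{ij}\in[0,\infty].$$
For $r\ge0$, the condition $v(i,j)>r$ means $\operatorname{val}(z_j/z_i-1)>r$. It is a $\sigma$-invariant equivalence relation, and $a$ is constant on its classes. Call the maximal linked subsets of these classes *$r$-blocks*.

The $r$-blocks are the components of the graph with edges $\{e\in E:v(e)>r\}$. On $E$, the function $v$ takes finitely many values, all finite. So there are finitely many partitions into blocks. They become finer as $r$ grows and end in singletons.

Let $\mathcal F$ consist of all blocks with at least two elements. Each $C\in\mathcal F$ is an $r$-block for $r$ in an interval $[r_0,r_1)$, and we set $\ell(C)=r_1-r_0$. This defines a periodic tree $T$ in which $C$ has depth $r_1$. We have $\delta=v$ on $E$, so $w(T)$ is the given degree vector.

An infinite clade can exist only if $v(i,i+kn)>0$ for some $i$ and some $k\ne0$. This forces $\deg t=0$ and the constant term of $t$ to be a root of unity. If these conditions fail, $T$ is a screw tree of order $0$.

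So let the constant term be a primitive $d$-th root of unity, and put $\rho_t=\operatorname{val}(t^d-1)\in(0,\infty]$. Since the residue characteristic is zero, for $k\ne0$ we have
$$v(i,i+kn)=\begin{cases}\rho_t&\text{if }d\mid k,\\0&\text{otherwise.}\end{cases}$$

Let $C$ be an infinite $r$-block. Then $r<\rho_t$, and $d$ divides the period of $C$. Since $C$ is linked and unbounded in both directions, every integer outside $C$ has a neighbor in it. Hence $C$ is a whole equivalence class, and so $\sigma^dC=C$. This proves (S1), and shows that infinite clades have depth at most $\rho_t$.

Let $C$ be a finite node of span at least $(d-1)n$. Enlarging it, we may assume that it is maximal among finite nodes. It is an $r_0$-block, where $r_0$ is the depth of its parent, or $0$ if it has none.

If $r_0<\rho_t$, then by (1) the set $C\cup\sigma^dC$ is a larger linked subset of the same class. This is impossible, so $r_0\ge\rho_t>0$. The parent therefore exists, is infinite, and has depth $\rho_t$. This proves (S2).

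If $t=-1$, then $d=2$ and $\rho_t=\infty$. No such node $C$ exists, so $T$ belongs to $\Sigma_{\mathrm C}$.

When $d=1$, it may happen that $\mathbb Z\in\mathcal F$. In that case delete this clade and subtract $\ell(\mathbb Z)$ from $a$. This preserves $h$ and lowers all other depths equally, so the result is a screw tree.

Finally, let $t=1$. Keep $p_{12},\dots,p_{n,n+1}$ and replace $t$ by $1+\varepsilon^N$. For large $N$ the degree vector does not change. By the above, it comes from a screw tree of order $0$ or $1$. On $Y_1$, the function $p_{i,i+n}$ does not depend on $i$. So $a$ is constant by (3). ∎

For the converse we use a fundamental domain adapted to the tree.

**Lemma 3.2.** *For every periodic tree there is a set $S$ of representatives of $\mathbb Z/n$ with the following properties, for all $i,j\in S$ and $k\in\mathbb Z$.*

*(a) Every clade containing $i$ and $j+kn$ is $\sigma^k$-stable, and hence contains $j$.*

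*(b) If $k\tau\ge0$, then $h(i,j)$ and $h(j,j+kn)$ are at most $h(i,j+kn)$.*

*Proof.* Choose one maximal node from each $\sigma$-orbit of maximal nodes. For each chosen clade, choose one child from each orbit of its stabilizer on its children, and continue downwards. Every orbit of nodes then has exactly one chosen member, and parents of chosen nodes are chosen. Let $S$ be given by the chosen singletons.

If $C$ contains $i$ and $j+kn$, then $C$ and $\sigma^{-k}C$ are both chosen, so they coincide. This is (a).

For (b), we have $a_j\le a_{j+kn}$, so (a) gives $h(i,j)\le h(i,j+kn)$. The other inequality follows from (2). ∎

Up to order and the action of $\sigma$, every pair of integers has the form $(i,j+kn)$ with $i,j\in S$ and $k\tau\ge0$. We call such pairs *normalized*.

**Proposition 3.3.** *Let $T$ be a screw tree of order $d$. Then $w(T)$ is the degree vector of a point of $Y(K)$, for each of the following choices of $t$:*

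- *$t=2\varepsilon^{-\tau}$, if $d=0$;*
- *$t=\zeta+\varepsilon^\rho$, if $d\ge1$ and $\zeta$ is any primitive $d$-th root of unity;*
- *$t=1$, if $T$ belongs to $\Sigma_{\mathrm B}$;*
- *$t=-1$, if $T$ belongs to $\Sigma_{\mathrm C}$.*

*If $t$ has real coefficients, the point can be chosen with real coefficients.*

*Proof.* For a node $C$, let $\eta(C)$ be the value of $a$ on $C$ minus the depth of the parent of $C$. For a maximal node, subtract nothing. Choose generic real numbers $g_C$ for the finitely many nodes meeting $S$. For $i\in S$ put
$$z_i=\sum_{\text{nodes }C\ni i}g_C\,\varepsilon^{-\eta(C)},\qquad z_{i+kn}=\begin{cases}t^kz_i&\text{if }t\ne1,\\ z_i+k\varepsilon^{\rho-a_i}&\text{if }t=1.\end{cases}$$
Then $p_{i+n,j+n}=tp_{ij}$ for all $i,j$. For $i,j\in S$ we have $\deg z_i=a_i$ and $\deg p_{ij}\le h(i,j)$. For $j\in S$ and $k\ne0$, the choice of $t$ gives
$$\deg p_{j,j+kn}=\begin{cases}-\infty&\text{if }t=-1\text{ and }k\text{ is even},\\ a_j-\rho&\text{if }t\neq-1,\ d\ge1\text{ and }d\mid k,\\ \max(a_j,a_{j+kn})&\text{otherwise.}\end{cases}\tag{6}$$
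A clade containing $j$ and $j+kn$ is infinite, and its period divides $k$. So in all cases (6) is at most $h(j,j+kn)$.

Let $(i,j')$ be a normalized pair of neighbors, with $j'=j+kn$. We must show that $\deg p_{ij'}=h(i,j')$. The inequality $\le$ follows from $p_{ij'}=p_{ij}+p_{jj'}$ and Lemma 3.2(b).

Let $C$ be the largest node containing $i$ but not $j'$. Let $C'$ be the largest node containing $j'$ but not $i$, and put $C''=\sigma^{-k}C'$. Then
$$h(i,j')=\max(\eta(C),\eta(C')).$$
Either $C$ and $C'$ are both maximal, or they have a common parent, which is $\sigma^k$-stable by Lemma 3.2(a). In both cases, $C$ and $C''$ are disjoint or equal.

Suppose they are disjoint. Then $g_C$ occurs in $z_i$ and not in $z_{j'}$, while $g_{C''}$ occurs in $z_{j'}$ and not in $z_i$. Their coefficients in $p_{ij'}$ have degrees $\eta(C)$ and $\eta(C'')+k\tau=\eta(C')$. By genericity, $\deg p_{ij'}\ge h(i,j')$.

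Suppose that $C=C''$. Then $k\ne0$, $a_i=a_j$, and
$$\deg p_{ij}\le h(i,j)<\eta(C)\le h(i,j').$$
It is therefore enough to show that $\deg p_{jj'}\ge h(i,j')$. This is immediate in the third case of (6).

In the first two cases, $\sigma^k$ fixes every infinite clade. Since $\sigma^kC=C'\ne C$, the node $C$ is finite. As $i$ and $j'$ are neighbors, (1) gives $\operatorname{span}C\ge(|k|-1)n$.

In the first case this contradicts the definition of $\Sigma_{\mathrm C}$. In the second case, (S2) places $C$ in a deep clade. That clade is $\sigma^k$-stable, so it contains both $i$ and $j'$. Hence $h(i,j')\le a_j-\rho=\deg p_{jj'}$. ∎

Propositions 3.1 and 3.3 prove Theorem 2.2.

## 4. Initial degenerations and roots of unity

Let $I$ be the ideal of $Y$ in the Laurent polynomial ring, and let $\operatorname{in}_wY$ be the subscheme of the torus defined by $\operatorname{in}_wI$.

**Theorem 4.1.** *Let $T$ be a screw tree of order $d$, and let $w=w(T)$.*

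*(a) If $d=0$, then $\operatorname{in}_wY$ is isomorphic to a nonempty open subscheme of $\mathbb C^*\times\mathbb C^n$.*

*(b) If $d\ge1$, then $\operatorname{in}_wY$ is a disjoint union of $\varphi(d)$ nonempty open subschemes of $\mathbb C^{n+1}$. The coordinate $t$ is constant on each, and its values are the primitive $d$-th roots of unity.*

*(c) The ideal $\operatorname{in}_wI$ depends only on the shape of $T$.*

*Proof.* Let $\mathcal O\subset K$ be the valuation ring and $\mathfrak m$ its maximal ideal. In $K[Y]$ put
$$\bar t=\varepsilon^\tau t,\qquad\bar p_{ij}=\varepsilon^{h(i,j)}p_{ij}\quad(i\ne j).$$
Note that $\bar p_{i+n,j+n}=\bar t\,\bar p_{ij}$. Let $A\subset K[Y]$ be the $\mathcal O$-algebra generated by $\bar t^{\pm1}$ and the $\bar p_e^{\pm1}$ with $e\in E$. By the definition of initial ideals, $\operatorname{in}_wY=\operatorname{Spec}A/\mathfrak mA$. We compute $A$.

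*Step 1: every $\bar p_{ij}$ lies in $A$.* It suffices to join $i$ to $j$ by a path of neighbors whose steps $e$ satisfy $h(e)\le h(i,j)$. If a clade contains $i$ and $j$, take a path in the smallest such clade. Otherwise take a path in $\{k:a_k\le\max(a_i,a_j)\}$. This set is linked, because it is mapped into itself by $\sigma$ or by $\sigma^{-1}$.

*Step 2: a base ring.* Write $[k]=1+t+\dots+t^{k-1}$. For $d=0$, let $\Lambda=\mathcal O[\bar t^{\pm1}]$. For $d\ge1$, let
$$\Lambda=\mathcal O[t^{\pm1},\theta],\qquad\theta=\varepsilon^{-\rho}f(t),\qquad f=\begin{cases}t-1&\text{if }d=1,\\ [d]&\text{if }d\ge2.\end{cases}$$
We claim that $\theta\in A$. If $d\ge2$, then $\theta=\bar p_{i,i+dn}/\bar p_{i,i+n}$ for any $i$ in a deep clade. If $d=1$, take neighbors $i,j$ with $\delta(i,j)=0$, and use (3) and the identity
$$(t-1)p_{ij}=p_{j,j+n}-p_{i,i+n}.\tag{7}$$
So $\Lambda\subset A$. In all cases $\varepsilon^\kappa(t-1)\in\Lambda$, with $\kappa$ as in (3).

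For $d\ge1$, the ring $\mathcal O[t^{\pm1},\Theta]/(f-\varepsilon^\rho\Theta)$ has no $\mathcal O$-torsion, because $f$ is monic. It becomes $K[t^{\pm1}]$ over $K$, so it is isomorphic to $\Lambda$. Hence $\operatorname{Spec}\Lambda/\mathfrak m\Lambda$ is a disjoint union of affine lines, one for each root of $f$. For $d=0$ it is $\mathbb C^*$.

*Step 3: linear coordinates.* Take $S$ from Lemma 3.2 and a minimum spanning tree of the complete graph on $S$ with weights $h$. Let $\xi_1,\dots,\xi_{n-1}$ be the elements $\bar p_{ij}$ given by its edges. Let $s\in S$ minimize $a$ on $S$, and put $\xi_n=\bar p_{s,s+n}$. We claim that every $\bar p_{ij}$ lies in $N=\sum_k\Lambda\xi_k$.

For $i,j\in S$, all edges on the path from $i$ to $j$ in the spanning tree have weight at most $h(i,j)$. So $\bar p_{ij}\in N$. For $j\in S\setminus\{s\}$, (3) and (7) give
$$\bar p_{j,j+n}=\varepsilon^{a_j-a_s}\xi_n+\varepsilon^\kappa(t-1)\,\varepsilon^{a_j-h(s,j)}\,\bar p_{sj}\in N.$$
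For $k\ge1$ we have
$$\bar p_{j,j+kn}=\varepsilon^{c}\,[k]\,\bar p_{j,j+n},\qquad c=h(j,j+kn)-h(j,j+n).$$
The factor $\varepsilon^c[k]$ lies in $\Lambda$ in each case:

- If $d=0$, then $c=(k-1)\max(\tau,0)$.
- If $d=1$, or if $d\ge2$ and $d\nmid k$, then $c=0$.
- If $d\ge2$ and $d\mid k$, then $c\ge-\rho$ and $f$ divides $[k]$.

Thus $\bar p_{j,j+kn}\in N$, and the same follows for $k<0$ by translation. Finally, for a normalized pair, use $p_{i,j+kn}=p_{ij}+p_{j,j+kn}$ and Lemma 3.2(b). This proves the claim.

It follows that
$$A=\Lambda[\xi_1,\dots,\xi_n][\,\bar p_e^{-1}:e\in E\,].$$
The $\xi_k$ are algebraically independent over $\Lambda$, because $\dim Y=n+1$. So $\operatorname{in}_wY$ is open in $\operatorname{Spec}(\Lambda/\mathfrak m\Lambda)\times\mathbb C^n$. Together with Proposition 3.3, this proves (a).

*Step 4: the surviving roots.* Let $d\ge1$. By Proposition 3.3, the part of $\operatorname{in}_wY$ over each primitive $d$-th root of unity is nonempty. Any other root $\zeta$ of $f$ has order $k$ with $1<k<d$.

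Take an infinite clade $C$, an element $j\in C$, and a neighbor $i\in C$ of $j+kn$. No clade contains both $j$ and $j+kn$. No clade contains both $i$ and $j+kn$ either, since it would contain $C$. Thus
$$h(i,j+kn)=h(j,j+n)=a_j>h(i,j).$$
From $p_{i,j+kn}=p_{ij}+[k]\,p_{j,j+n}$ we get
$$\bar p_{i,j+kn}\equiv[k]\,\bar p_{j,j+n}\pmod{\mathfrak mA}.$$
The left side is a unit, while $[k]$ vanishes at $\zeta$. So the part over $\zeta$ is empty. This proves (b).

*Step 5: constancy.* Let $U$ be the linear span of the cone containing $w$, and let $G$ be the corresponding subtorus. The tropicalization of $\operatorname{in}_wY$ is the star of $\Sigma$ at $w$ [MS, §3.3], which is $U$-invariant. So the image of $\operatorname{in}_wY$ modulo $G$ has dimension $n+1-\dim U$.

Every component of $\operatorname{in}_wY$ has dimension $n+1$, and is therefore $G$-invariant. Since $\operatorname{in}_wY$ is reduced, its ideal is homogeneous for every $u\in U$. Hence, for small $\lambda>0$,
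$$\operatorname{in}_{w+\lambda u}I=\operatorname{in}_u\operatorname{in}_wI=\operatorname{in}_wI.$$
The initial ideal is thus locally constant along every segment in the cone. This proves (c). ∎

**Corollary 4.2.** *The variety $\mathcal M_{\mathrm D_n}$ is schön. A maximal cone of $\Sigma/L$ has multiplicity $1$ if its order is $0$, and $\varphi(d)$ if its order is $d\ge1$. Maximal cones of every order $1\le d\le n-1$ exist.*

*Proof.* The first two claims follow from Theorem 4.1 and Proposition 2.1. For the last, take a cone of order $d\ge1$ from Example 1.3. It is a face only of cones of order $d$. ∎

## 5. Exceptional types and signed tropicalizations

For a suitable seed of type $\mathrm G_2$, put $b=1+y_1$. The exchange relations give the six $F$-polynomials
$$b,\qquad 1+y_2b^k\quad(0\le k\le3),\qquad 1+y_2(3b-1)+y_2^2b^3.$$
Put $x=-1/y_2$. After a monomial change and changes of sign, the coordinates of $\mathcal M_{\mathrm G_2}$ are
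$$\bigl(b,\ b-1,\ x,\ x-1,\ x-b,\ x-b^2,\ x-b^3,\ Q\bigr),\qquad Q=x^2-(3b-1)x+b^3.$$
Let $e_1,\dots,e_8$ be the standard basis of $\mathbb R^8$, and define eighteen vectors:
$$\begin{aligned}
&o=e_3,\qquad \iota=-(0,0,1,1,1,1,1,2),\qquad q=e_8,\qquad l_k=e_{4+k}\quad(k=0,1,2,3),\\
&s=e_2,\qquad s'=(0,1,0,1,1,1,1,2),\\
&\alpha_k=(1,0,k,0,\min(k,1),\min(k,2),k,k)\quad(k=0,1,2,3),\\
&\beta_k=-(1,1,k,k,\max(k,1),\max(k,2),3,\max(2k,3))\quad(k=0,1,\tfrac32,2,3).
\end{aligned}$$
Let $\Gamma$ be the graph on these vectors with the following $35$ edges, where $k=0,1,2,3$.

| $b_0$ | Edges |
|---|---|
| $0$ | the path $\iota,\alpha_0,\alpha_1,\alpha_2,\alpha_3,o$; the edges $\alpha_kl_k$, $\alpha_0q$, $\alpha_3q$ |
| $\infty$ | the path $o,\beta_0,\beta_1,\beta_{3/2},\beta_2,\beta_3,\iota$; the edges $\beta_kl_k$, $\beta_{3/2}q$ |
| $1$ | $so$, $s\iota$, $ss'$, $s'l_k$, $s'q$ |
| $-1$ | $l_0l_2$, $l_1l_3$ |
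| $-2$ | $l_0q$, $l_3q$ |
| a primitive cube root of $1$ | $l_0l_3$ |

**Proposition 5.1.** *The cones spanned by the edges of $\Gamma$, with their faces, form a fan with support $-\operatorname{Trop}\mathcal M_{\mathrm G_2}$.*

*Proof.* Fix $b\in K\setminus\{0,1\}$ and let $x_\pm$ be the roots of $Q$. Consider the metric tree spanned by the points $0,\infty,1,b,b^2,b^3,x_\pm$ of $\mathbb P^1(K)$. The valuation vector of $(b,x)$ depends only on the projection of $x$ to this tree, and it is affine on each edge. Every point of the tree is such a projection.

We have
$$Q(1)=b^{-3}Q(b^3)=(b-1)^2(b+2),\qquad Q(b)=b(b-1)^2,\qquad Q(b^2)=b^2(b-1)^2.$$
The discriminant of $Q$ is $-(b-1)^2(4b-1)$. Let $b_0\in\mathbb P^1(\mathbb C)$ be the reduction of $b$. If $b_0$ is not in the table, only $x_+$ and $x_-$ can collide, and we obtain only the rays $o,\iota,l_k,q$.

In the last three rows, the indicated pairs of points collide to first order at $b_0$. As $b$ varies, each colliding pair sweeps out the cone of the indicated edge.

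In the first three rows, let $\lambda>0$ be the valuation of $b$, $1/b$ or $b-1$, respectively. To leading order:

- if $b_0=0$, then $x_+\sim-1$ and $x_-\sim-b^3$;
- if $b_0=\infty$, then $x_\pm\sim\pm\sqrt{-1}\,b^{3/2}$;
- if $b_0=1$, then $x_\pm-1\sim\frac{3\pm\sqrt{-3}}2(b-1)$, and $b^k-1\sim k(b-1)$ for $k\geq1$.

These formulas determine the tree. Its inner vertices have valuation vectors $\lambda\alpha_k$ in the first case, $\lambda\beta_k$ in the second, and $\lambda s,\lambda s'$ in the third. Its legs have directions $o,\iota,l_k,q$, attached as in the table. Varying $\lambda$ gives the listed cones.

The first two coordinates distinguish the first three rows from each other and from the rest, and they determine $\lambda$. The other coordinates determine the point of the tree, except that two legs in direction $q$ at one vertex have the same image. The cones in the last three rows are coordinate quadrants. So the cones meet only in common faces. ∎

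We turn to signs. For a sign vector $\nu$, multiply each coordinate by the corresponding sign. The *signed tropicalization* $\operatorname{Trop}_\nu\mathcal M$ consists of those $w$ for which the resulting initial ideal contains no nonzero Laurent polynomial with positive coefficients [SW, Mak2]. The union of these sets is preserved by invertible monomial changes of coordinates. We use two observations.

- **(R)** Let $w$ be the degree vector of a point with coordinates in $\mathbb R((\varepsilon^{\mathbb R}))$. Its leading coefficients form a real zero of the initial ideal. So $w\in\operatorname{Trop}_\nu\mathcal M$, where $\nu$ is their sign vector. Moreover, $\nu$ occurs on $\mathcal M(\mathbb R)$, because $\mathbb R((\varepsilon^{\mathbb R}))$ is real closed.
- **(N)** Suppose the initial ideal at $w$ contains a nonzero polynomial with positive coefficients in the squares of the coordinates. Then $w$ lies in no signed tropicalization.

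**Theorem 5.2.**

*(a) In type $\mathrm D_n$, the union of the signed tropicalizations consists of the cones of order at most $2$.*

*(b) In irreducible finite type, this union equals $\operatorname{Trop}\mathcal M$ if and only if the type is A, B or C.*

*Proof.* (a) If $d\le2$, apply Proposition 3.3 and (R). If $d\ge3$, then $1+t^2+\dots+t^{2(d-1)}$ lies in the initial ideal by Theorem 4.1(b), and (N) applies.

(b) In type A, every phylogenetic tree is realized by points with real coefficients, so (R) applies. In type B, use Proposition 3.3 with $t=1$.

In type C, the ASPTs compatible with any one axially symmetric dihedral ordering form a signed tropicalization [Mak2, §3]. By definition, every ASPT is compatible with some such ordering. Type $\mathrm D_n$ with $n\ge4$ is excluded by (a) and Example 1.3.

For the exceptional types, suppose that some $F$-polynomials of one seed have a common zero $y^0\in(\mathbb C^*)^r$. For generic $c\in\mathbb C^r$, the point $y^0+\varepsilon c$ lies in $\mathcal M(K)$. At this point the $y_j$ have degree $0$, and the chosen $F$-polynomials have negative degree. The corresponding initial ideal therefore contains these polynomials, written in the variables $y_j$.

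By (N), it suffices to choose them so that the ideal they generate contains $y_j^2+y_j+1$ or $y_j^2+3y_j+3$ for some $j$. Indeed, these divide $y_j^4+y_j^2+1$ and $y_j^6+27$. Let $\omega$ be a primitive cube root of unity.

*Types $\mathrm E_6,\mathrm E_7,\mathrm E_8$.* Mutating inside the $\mathrm D_4$ subdiagram, we obtain a seed containing an oriented $4$-cycle as a full subquiver. By (5), the polynomials $1+y_i+y_iy_{i+1}$ with $i\in\mathbb Z/4$ are $F$-polynomials. They vanish when all $y_i=\omega$. The first three equations give $y_4=y_1$, and the fourth then gives $1+y_1+y_1^2=0$.

*Type $\mathrm G_2$.* Take $1+y_2$ and $1+y_2(1+y_1)^3$. They vanish at $(\omega-1,-1)$. They give $(1+y_1)^3=1$, and hence $y_1^2+3y_1+3=0$.

*Type $\mathrm F_4$.* Orient $\mathrm E_6$ towards its trivalent vertex. The $F$-polynomial of an indecomposable representation with all dimensions at most $1$ is the generating function of its subrepresentations [DWZ].

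Fold the two long arms. Write $y_1$ for the variable on the short arm, $y_2$ for the one at the center, and $y_3,y_4$ for those on a long arm, going outwards. Put
$$A=1+y_3,\qquad B=1+y_3+y_3y_4,\qquad C=1+y_1.$$
By [AHL, Prop. 2.6(3)], the $F$-polynomials of type $\mathrm F_4$ include
$$1+y_2A^2,\qquad1+y_2B,\qquad1+y_2CA,\qquad1+y_2CB^2.$$
They vanish at $y=(\omega-1,-\omega,\omega-1,\omega)$. Modulo these polynomials, $A,B,C$ are units with $B=A^2$ and $A=B^2$. Hence $A^3=1$, which gives $y_3^2+3y_3+3=0$. ∎
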